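\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{note}[lemma]{Note}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Proofof}[1]{\noindent\underbar{Proof of #1}{\hskip 0.1in}}
\newcommand{\stopproof}{\hfill$\square$\medskip}
\title{OPTIMAL REGULARIZATION OF\\ NON-SELF-ADJOINT MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how far the spectral instability of an arbitrary $N\times N$
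matrix can be reduced by a perturbation of relative size $\delta$. The
instability index can always be brought down to $4/\delta$, whatever the value
of $N$, and the condition number of the eigenvectors to $4N^{1/2}/\delta$. The
truncated annihilation operator shows that both bounds are best possible, up to
absolute constants, for $2^{-N}\leq\delta\leq N^{-1/2}/3$. It follows that the
best constant in Davies' conjecture on approximate diagonalization has the exact
order $N^{1/4}$. In particular the conjecture fails with a constant independent
of the dimension. These results answer a question of Banks, Kulkarni, Mukherjee
and Srivastava.
\vskip 0.1in
AMS subject classifications: 65F15, 65F35, 15A12, 15A18, 15A60, 47A55.
\par
keywords: spectral instability, instability index, eigenvector condition number,
approximate diagonalization, pseudospectrum.
\end{abstract}

\section{Introduction}

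The eigenvalues of a matrix which is far from normal may be extremely sensitive
to changes in its entries \cite{TE}. In \cite{D1} Davies measured this
sensitivity by the instability index, the largest of the norms of the spectral
projections. He found numerically that the index of a random tridiagonal
$N\times N$ matrix grows exponentially with $N$, and concluded that the
eigenvalues of large matrices of this type cannot be computed. In \cite{D2} he
turned to the natural remedy, which is to diagonalize a nearby matrix instead,
and asked how well conditioned such a matrix can be. He conjectured that working
to a precision $\varepsilon$ need never cause a total error larger than
$d_N\varepsilon^{1/2}$, where $d_N$ depends only on $N$.

The conjecture was proved by Banks, Kulkarni, Mukherjee and Srivastava
\cite{BKMS}. By adding Gaussian noise they showed that every matrix of norm at
most $1$ is within a distance $\delta$ of a matrix whose eigenvectors have
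condition number at most $c_N/\delta$. Their bounds on the best constant were
\[
1\leq c_N\leq 8N^{3/2}.
\]
They asked for the true asymptotic behaviour of $c_N$, and in particular whether
it is bounded \cite[Section 5]{BKMS}. Their method underlies the fast
diagonalization algorithm of \cite{BGKS} and has been extended to real
perturbations \cite{JSS}; deterministic regularizations are studied in
\cite{Col}. We know of no published improvement of either of the two bounds.

In this paper we prove that $c_N$ has the exact order $N^{1/2}$ and that $d_N$
has the exact order $N^{1/4}$. The instability index behaves differently: it can
always be reduced to $4/\delta$, independently of $N$, and this too is optimal up
to a constant factor. Thus each of the random matrices of \cite{D1} can be given
an index of at most $4000$ by a relative change of $10^{-3}$, however large it is.
The median index reported there exceeds $10^7$ already for $N=50$.

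The precise statements are given in Section 2. The upper bounds are proved in
Sections 3 and 4. Gaussian noise cannot yield them, because the eigenvalues of a
Gaussian matrix itself have condition numbers of order $N^{1/2}$ \cite{BD}. We
use instead the perturbation which maximizes a penalized average of
$\log|\det(B-z)|$. The lower bounds are proved in Section 5 by means of a single
explicit matrix, the operator of differentiation on polynomials of degree less
than $N$ with a Gaussian norm. Section 6 contains the consequences for approximate
diagonalization, including the exact power of $\delta$ in each fixed dimension.

\section{The Theoretical Context}

All matrices are complex. We write $\|\cdot\|$ for the Euclidean norm of a vector
and for the associated operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm,
and $\kappa(V)=\|V\|\,\|V^{-1}\|$. The area of a set $\Omega\subseteq\C$ is denoted
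by $|\Omega|$, and $\log^+x=\max(\log x,0)$.

Let $B$ be a diagonalizable $N\times N$ matrix, let $\lambda_1,\dots,\lambda_m$ be
its distinct eigenvalues and let $P_1,\dots,P_m$ be the corresponding spectral
projections. Proposition 1 of \cite{D1} compares four conditions, each of which
limits the departure of $B$ from normality. The best constants in these
conditions are
\begin{eqnarray*}
k_1(B)&=&\inf\{\kappa(V):V^{-1}BV\mbox{ is diagonal}\},\\
k_2(B)&=&\max\{\|f(B)\|:|f|\leq 1\mbox{ on }\Spec(B)\},\\
k_3(B)&=&\sup\{\dist(z,\Spec(B))\,\|(B-z)^{-1}\|:z\notin\Spec(B)\},\\
k_4(B)&=&\max\{\|P_j\|:1\leq j\leq m\}.
\end{eqnarray*}
The first is the condition number of the eigenvectors and the last is the
instability index. One has
\begin{equation}
k_1(B)\geq k_2(B)\geq k_3(B)\geq k_4(B).\label{chain}
\end{equation}
The first inequality follows from $f(B)=Vf(V^{-1}BV)V^{-1}$, the second by putting
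$f(\lambda)=(\lambda-z)^{-1}$, and the third by letting $z\to\lambda_j$.

Our two main theorems are the following.

\begin{theorem}\label{upper}
Let $A$ be an $N\times N$ matrix with $\|A\|\leq 1$ and let $0<\delta<1$. There
exists a diagonalizable matrix $B$ such that $\|B-A\|\leq\delta$ and
\[
k_1(B)\leq\frac{4N^{1/2}}{\delta},\qquad k_4(B)\leq\frac{4}{\delta}.
\]
If $\delta\leq 1/2$ then the same matrix satisfies $k_3(B)\leq 86/\delta$.
\end{theorem}

Let $e_0,\dots,e_{N-1}$ be an orthonormal basis of $\C^N$ and define $A_N$ by
\begin{equation}
A_Ne_0=0,\qquad A_Ne_k=(k/N)^{1/2}e_{k-1}\quad(1\leq k\leq N-1).\label{AN}
\end{equation}
Clearly $\|A_N\|<1$.

\begin{theorem}\label{lower}
There exists an absolute constant $c>0$ with the following property. If
\begin{equation}
2^{-N}\leq\delta\leq\frac{1}{3N^{1/2}}\label{range}
\end{equation}
then every diagonalizable matrix $B$ with $\|B-A_N\|\leq\delta$ satisfies
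\begin{equation}
\sum_{j=1}^m\|P_je_{N-1}\|\geq\frac{cN}{\delta},\label{sumP}
\end{equation}
and hence
\[
k_2(B)\geq\frac{cN^{1/2}}{\delta},\qquad k_4(B)\geq\frac{c}{\delta}.
\]
\end{theorem}

The range (\ref{range}) is non-empty for every $N\geq 3$. In order to combine the
theorems we put
\[
K_s(N,\delta)=\sup_A\ \inf\{k_s(B):B\mbox{ diagonalizable},\ \|B-A\|\leq\delta\}
\]
for $s=1,2,3,4$, where $A$ ranges over all square matrices of size at most $N$ and
norm at most $1$. We write $x\asymp y$ if $x/y$ lies between two positive absolute
constants.

\begin{corollary}\label{table}
Let $0<\delta\leq 1/8$ and $N\geq\log_2(1/\delta)$. Then
\[
K_3(N,\delta)\asymp K_4(N,\delta)\asymp\delta^{-1}.
\]
If $N\leq\delta^{-2}$ then
\[
K_1(N,\delta)\asymp K_2(N,\delta)\asymp N^{1/2}\delta^{-1},
\]
while if $N\geq\delta^{-2}$ then both of these quantities are at least a positive
absolute constant times $\delta^{-2}$.
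\end{corollary}

\Proof The upper bounds follow from Theorem \ref{upper} and (\ref{chain}). For the
lower bounds let $n$ be the smaller of $N$ and the integer part of $(3\delta)^{-2}$.
Since $\delta\leq 1/8$ we have $n\geq\log_2(1/\delta)$ and
$n\geq\min(N,\delta^{-2})/18$. We may therefore apply Theorem \ref{lower} to $A_n$
and use (\ref{chain}) again.\stopproof

\section{A Variational Principle}

In this section $A$ is any $N\times N$ matrix, $\delta$ is any positive number and
$\Omega$ is a non-empty bounded open subset of $\C$. We put
\[
\theta=\frac{\delta^2}{2|\Omega|}
\]
and define a function on the set of all $N\times N$ matrices by
\[
\Phi(B)=\theta\int_\Omega\log|\det(B-z)|\,d^2z-\|B-A\|_2^2 .
\]
The logarithm of the determinant plays a central part in the theory of
regularization by random noise \cite{Sn}. Here we simply make it as large as
possible. Although the penalty involves the Hilbert--Schmidt norm, comparison with
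rank one perturbations yields estimates in the operator norm which do not
involve $N$.

\begin{lemma}\label{var}
The function $\Phi$ attains its maximum. If it does so at $B$ then
$\|B-A\|\leq\delta$, and for all unit vectors $u,v$ the function
\[
f(z)=v^\ast(B-z)^{-1}u
\]
satisfies
\begin{equation}
\theta\int_\Omega\log^+\big(r|f(z)|\big)\,d^2z\leq r^2\qquad\mbox{for all }r>0.
\label{jensen}
\end{equation}
\end{lemma}

\Proof The integral in $\Phi$ is the sum of the values of
$\int_\Omega\log|\lambda-z|\,d^2z$ at the eigenvalues $\lambda$ of $B$, counted with
multiplicity. This function of $\lambda$ is continuous and has logarithmic growth.
Hence $\Phi$ is continuous and tends to $-\infty$ as $\|B\|\to\infty$, and a
maximizer $B$ exists.

Put $E=B-A$. For $t\in\C$ and $z\notin\Spec(B)$ we have
\[
\det(B+tuv^\ast-z)=\det(B-z)\,(1+tf(z)).
\]
The inequality $\Phi(B+tuv^\ast)\leq\Phi(B)$ with $t=r\rme^{i\alpha}$ therefore
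states that
\begin{equation}
\theta\int_\Omega\log|1+r\rme^{i\alpha}f(z)|\,d^2z
\leq r^2+2r\,\re(\rme^{i\alpha}v^\ast E^\ast u).\label{test}
\end{equation}
The integrand is the difference of the logarithms of the moduli of two monic
polynomials whose zeros stay in a bounded set as $\alpha$ varies. We may thus use
Fubini's theorem when averaging over $\alpha\in[0,2\pi]$.

For $w\in\C$ the mean value of $\log|1+\rme^{i\alpha}w|$ is $\log^+|w|$, by Jensen's
formula. Averaging (\ref{test}) over $\alpha$ gives (\ref{jensen}).

The power series of the logarithm also shows that the mean value of
$\cos\alpha\,\log|1+\rme^{i\alpha}w|$ is $\frac12\re w$ if $|w|\leq 1$ and
$\frac12\re(1/w)$ if $|w|\geq 1$. Hence the mean value of
$(1-\cos\alpha)\log|1+\rme^{i\alpha}w|$ is always at least $-1/2$. We now choose
$u,v$ so that $v^\ast E^\ast u=\|E\|$, multiply (\ref{test}) by the non-negative
function $1-\cos\alpha$, and average. The result is
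\[
-\frac{\delta^2}{4}=-\frac{\theta|\Omega|}{2}\leq r^2-r\|E\|.
\]
On putting $r=\delta/2$ we obtain $\|E\|\leq\delta$.\stopproof

We next let $r\to 0$ in (\ref{jensen}). This step is a scalar version of the
relation between the condition numbers of the eigenvalues and the areas of small
pseudospectra which is used in \cite{BKMS,BD}. We denote the closed
$\delta$-pseudospectrum of $A$ by
\[
\Spec_\delta(A)=\bigcup\{\Spec(A+E):\|E\|\leq\delta\}.
\]

\begin{theorem}\label{bessel}
If $\Omega\supseteq\Spec_\delta(A)$ then every maximizer $B$ of $\Phi$ is
diagonalizable. Its spectral projections satisfy
\begin{equation}
\sum_{j=1}^m|v^\ast P_ju|^2\leq L^2\|u\|^2\|v\|^2\qquad\mbox{for all }u,v\in\C^N,
\label{bes}
\end{equation}
where
\[
L=\frac{2}{\delta}\left(\frac{|\Omega|}{\pi}\right)^{1/2}.
\]
\end{theorem}

\Proof By Lemma \ref{var} every eigenvalue of $B$ lies in the open set $\Omega$.
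We shall use the identity
\begin{equation}
\int_\C\log^+(a/|w|)\,d^2w=\frac{\pi a^2}{2}\qquad(a\geq 0),\label{cone}
\end{equation}
in which the integrand vanishes for $|w|>a$.

If $B$ were not diagonalizable then for some unit vectors $u,v$ the function $f$
would have a pole of order at least $2$ at an eigenvalue $\lambda$. We should then
have $|f(z)|\geq a|z-\lambda|^{-2}$ near $\lambda$ for some $a>0$. By (\ref{cone})
the left-hand side of (\ref{jensen}) would be at least $\pi\theta ar$ for all small
$r$, which is impossible.

It follows that for any unit vectors $u,v$ we have
\[
f(z)=\sum_{j=1}^m\frac{a_j}{\lambda_j-z},\qquad a_j=v^\ast P_ju.
\]
Given $0<\eta<1$ there are disjoint discs in $\Omega$, centred at the points
$\lambda_j$, on which $|f(z)|\geq\eta|a_j|/|z-\lambda_j|$. For small enough $r$,
(\ref{jensen}) and (\ref{cone}) imply that
\[
\frac{\pi\theta}{2}\,\eta^2r^2\sum_{j=1}^m|a_j|^2\leq r^2.
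\]
We let $\eta\to 1$ and note that $2/(\pi\theta)=L^2$.\stopproof

\section{The Conditioning of the Eigenvectors}

The inequality (\ref{bes}) contains the bound $k_4(B)\leq L$. That bound alone
gives $k_1(B)\leq NL$, by \cite[Section 3]{BKMS}, and the next lemma uses the full
strength of (\ref{bes}) to save a factor $N^{1/2}$. The duality argument is a
finite-dimensional form of the similarity theorem of Haagerup and Paulsen
\cite{Haa,Pau}.

\begin{lemma}\label{dual}
If a diagonalizable $N\times N$ matrix $B$ satisfies (\ref{bes}) then
$k_1(B)\leq N^{1/2}L$.
\end{lemma}

\Proof Put $k=N^{1/2}L$. Since $\sum_ju^\ast P_ju=\|u\|^2$, the Schwarz inequality
shows that $k\geq 1$. Let $\cQ$ be the real linear space of all matrices of the form
$\sum_jP_j^\ast H_jP_j$, where the $H_j$ are self-adjoint. It is enough to find
$Q\in\cQ$ such that
\begin{equation}
I\leq Q\leq k^2I.\label{interval}
\end{equation}
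Indeed we then have $QP_j=P_j^\ast Q$, so the projections $Q^{1/2}P_jQ^{-1/2}$ are
self-adjoint. Hence $Q^{1/2}BQ^{-1/2}$ is normal, while $\kappa(Q^{1/2})\leq k$.

Suppose that no such $Q$ exists. The self-adjoint matrices satisfying
(\ref{interval}) form a non-empty compact convex set. There is therefore a
self-adjoint $W$ such that $\tr(WQ)$ vanishes on $\cQ$ and is positive on this set.
Write $W=X-Y$, where $X$ and $Y$ are the positive and negative parts of $W$. Taking
$Q$ equal to $1$ on the range of $X$ and to $k^2$ on its orthogonal complement, we
find that
\begin{equation}
\tr X>k^2\,\tr Y.\label{sep}
\end{equation}

Since $W$ annihilates $\cQ$ we have $P_jXP_j^\ast=P_jYP_j^\ast$ for each $j$. By the
polar decomposition there are unitary matrices $U_j$ such that
$P_jX^{1/2}=P_jY^{1/2}U_j$. The matrix $G_j=X^{1/2}P_jY^{1/2}$ has rank at most
$n_j={\rm rank}\,P_j$, and $\sum_jn_j=N$. Therefore
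\[
\tr X=\sum_j\tr(G_jU_j)\leq\sum_jn_j^{1/2}\|G_j\|_2
\leq N^{1/2}\Big(\sum_j\|G_j\|_2^2\Big)^{1/2}.
\]
The entries of $G_j$ are the numbers $v^\ast P_ju$, where $v$ is a column of
$X^{1/2}$ and $u$ is a column of $Y^{1/2}$. On summing (\ref{bes}) over all such
pairs we obtain
\[
\sum_j\|G_j\|_2^2\leq L^2\,(\tr X)(\tr Y).
\]
Hence $\tr X\leq k^2\,\tr Y$, which contradicts (\ref{sep}).\stopproof

\Proofof{Theorem \ref{upper}} We take $\Omega=\{z:|z|<2\}$, which contains
$\Spec_\delta(A)$, and let $B$ maximize $\Phi$. Then $L=4/\delta$, and the bounds on
$\|B-A\|$, $k_4(B)$ and $k_1(B)$ follow from Lemma \ref{var}, Theorem \ref{bessel}
and Lemma \ref{dual}.

Now assume that $\delta\leq 1/2$, so that $\|B\|\leq 3/2$. Let $z\notin\Spec(B)$ and
put $d=\dist(z,\Spec(B))$. If $|z|>7/4$ then
\[
d\,\|(B-z)^{-1}\|\leq\frac{|z|+3/2}{|z|-3/2}\leq 13.
\]
If $|z|\leq 7/4$ then $d\leq 13/4$. The open disc with centre $z$ and radius
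$s=d/13$ therefore lies in $\Omega$, and each of the functions $f$ of Lemma
\ref{var} is analytic on it. Since $\log^+(r|f|)$ is subharmonic there and
$\theta=\delta^2/(8\pi)$, we deduce from (\ref{jensen}) that
\[
\log\big(r|f(z)|\big)\leq\frac{r^2}{\pi\theta s^2}=\frac{8r^2}{\delta^2s^2}.
\]
The choice $r=\delta s/4$ yields
\[
|f(z)|\leq\frac{52\,\rme^{1/2}}{\delta d}\leq\frac{86}{\delta d},
\]
and we finish by taking the supremum over $u$ and $v$.\stopproof

\begin{note}
The instability index is defined in \cite{D1} only for matrices with distinct
eigenvalues. This can be arranged at an arbitrarily small further cost. Choose an
orthonormal basis $\{\phi_{j,a}\}$ of the range of each $P_j$. The matrices
$P_{j,a}=\phi_{j,a}\phi_{j,a}^\ast P_j$ are mutually annihilating rank one
projections with sum $I$, and $\|P_{j,a}\|\leq\|P_j\|$. If the small numbers
$\varepsilon_{j,a}$ are distinct then $B+\sum\varepsilon_{j,a}P_{j,a}$ has distinct
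eigenvalues and instability index at most $4/\delta$.
\end{note}

\begin{note}\label{smooth}
The factor $N^{1/2}$ in the functional calculus is needed only for rapidly varying
functions. Let $B$ and $\Omega$ be as in the last proof. On putting $r=\rme^{1/2}/s$
in (\ref{jensen}) we see that the subset of $\Omega$ on which $|f|>s$ has area at
most $2\rme/(\theta s^2)$. Integration with respect to $s$ gives
$\int_\Omega|f|\leq 16\pi\rme^{1/2}/\delta$. If $g$ is continuously differentiable
and has compact support in $\Omega$ then
\[
g(B)=\frac1\pi\int_\Omega\frac{\partial g}{\partial\overline z}\,(B-z)^{-1}\,d^2z
\]
by the Cauchy--Pompeiu formula. Hence
$\|g(B)\|\leq 27\,\delta^{-1}\|\partial g/\partial\overline z\|_\infty$ for all $N$.
\end{note}

\section{The Truncated Annihilation Operator}

The proof of Theorem \ref{lower} rests on a lack of symmetry between $A_N$ and its
adjoint. Every point of the disc $|z|\leq 1/4$ is an approximate eigenvalue of both.
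The approximate eigenvectors of $A_N$ are nearly orthogonal as soon as the points
are much more than $N^{-1/2}$ apart, so that of the order of $N$ of them are
independent. Those of $A_N^\ast$ are all concentrated near the single vector
$e_{N-1}$. A perturbation has to couple this one vector to all of the others, and it
cannot give more than about $\delta N^{-1/2}$ to most of them.

We use Bargmann's realization of the annihilation operator \cite{Bar}. Let
\[
\cH=L^2\big(\C,\ \pi^{-1}N\rme^{-N|\zeta|^2}d^2\zeta\big),
\]
with the inner product linear in the first variable. The functions
$e_k(\zeta)=(N^k/k!)^{1/2}\zeta^k$ are orthonormal, and we identify $\C^N$ with the
space $\cP\subset\cH$ of polynomials in $\zeta$ of degree less than $N$. Then
(\ref{AN}) states that $A_N=N^{-1}d/d\zeta$. We write $M$ for the operator of
multiplication by $\overline\zeta$ on $\cH$. It is normal and unbounded, but we shall
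only apply it to polynomials. Throughout the section
\[
h=N^{-1/2},\qquad e=e_{N-1},\qquad p_k=\langle p,e_k\rangle\quad(p\in\cP).
\]

\begin{lemma}\label{fock}
For all $p\in\cP$ we have $\|Mp-A_Np\|=h\|p\|$.
\end{lemma}

\Proof Since $\zeta e_k=((k+1)/N)^{1/2}e_{k+1}$ we have
$\langle Mp,e_k\rangle=\langle p,\zeta e_k\rangle=\langle A_Np,e_k\rangle$. Thus
$A_Np$ is the orthogonal projection of $Mp$ onto $\cP$. Moreover
\[
\|Mp\|^2=\|\zeta p\|^2=\sum_k\frac{k+1}{N}|p_k|^2=\|A_Np\|^2+h^2\|p\|^2,
\]
and the result follows from Pythagoras' theorem.\stopproof

\begin{lemma}\label{left}
There are numbers $\beta_0,\dots,\beta_{N-1}$ with $\beta_0=1$ and
$0<\beta_k\leq 2^k$ such that the linear functionals
\[
\ell_z(p)=\sum_{k=0}^{N-1}\beta_kz^kp_{N-1-k}
\]
satisfy $\ell_z((A_N-z)p)=-\beta_{N-1}z^Np_0$ for all $z\in\C$ and $p\in\cP$.
\end{lemma}

\Proof Put $w_k=(k/N)^{1/2}$ and $\beta_k=(w_{N-1}w_{N-2}\cdots w_{N-k})^{-1}$. Then
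\[
\ell_z(A_Np)=\sum_{k=1}^{N-1}\beta_kw_{N-k}z^kp_{N-k}
=\sum_{k=1}^{N-1}\beta_{k-1}z^kp_{N-k}=z\ell_z(p)-\beta_{N-1}z^Np_0.
\]
The geometric mean of $w_1,\dots,w_{N-1}$ is at least $\rme^{-1/2}$, because
$(N-1)!\geq(N/\rme)^{N-1}$. The same is true of the geometric mean of the $k$ largest
of them, so $\beta_k\leq\rme^{k/2}\leq 2^k$.\stopproof

The next lemma expresses the near orthogonality of approximate eigenvectors. Its
proof uses the Fourier transform method of Bhatia, Davis and McIntosh \cite{BDM}.
By the operator with columns $x_1,\dots,x_n\in\cH$ we mean the map
$(a_i)\mapsto\sum_ia_ix_i$ from $\C^n$ to $\cH$.

\begin{lemma}\label{sylv}
There exists an absolute constant $C_0\geq 1$ with the following property. Let
$z_1,\dots,z_n\in\C$ be at mutual distances at least $\rho>0$ and let
$x_1,\dots,x_n\in\cP$. Let $X$ be the operator with columns $x_i$ and let $R$ be the
operator with columns $(M-z_i)x_i$. Then for all $s\geq\rho$
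\[
\|X\|\leq\frac{3s}{\rho}\max_i\|x_i\|+\frac{C_0}{s}\|R\|.
\]
\end{lemma}

\Proof Fix a smooth function $\chi:\C\to[0,1]$ which equals $1$ for $|w|\leq 1/2$ and
vanishes for $|w|\geq 1$. Put $g(w)=(1-\chi(w))/w$. Then
\[
g(w)=\sum_{k=0}^\infty 2^{-k}g_0(2^{-k}w),\qquad g_0(w)=\frac{\chi(w/2)-\chi(w)}{w}.
\]
The function $g_0$ is smooth and has compact support, so its Fourier transform is
integrable. The $L^1$ norm of the transform is unchanged by dilations of the
variable $w$. Hence
\[
g(w)=\int_\C\rme^{i\,\re(\overline tw)}\gamma(t)\,d^2t
\]
for some $\gamma\in L^1(\C)$, and we put $C_0=\max(1,\|\gamma\|_1)$.

The identity
\[
x_i=\chi\Big(\frac{M-z_i}{s}\Big)x_i+\frac1s\,g\Big(\frac{M-z_i}{s}\Big)(M-z_i)x_i
\]
gives a decomposition $X=X_1+X_2$. For each $\zeta$ there are at most
$(1+2s/\rho)^2\leq 9s^2/\rho^2$ indices $i$ with $|\overline\zeta-z_i|\leq s$. The
Schwarz inequality therefore gives
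\[
|(X_1a)(\zeta)|^2\leq\frac{9s^2}{\rho^2}\sum_i|a_i|^2|x_i(\zeta)|^2,
\]
and after integration $\|X_1\|\leq(3s/\rho)\max_i\|x_i\|$. On the other hand
\[
X_2=\frac1s\int_\C U_tRD_t\,\gamma(t)\,d^2t,
\]
where $U_t$ is multiplication by $\exp(i\,\re(\overline t\,\overline\zeta)/s)$ and
$D_t$ is the diagonal matrix with entries $\exp(-i\,\re(\overline tz_i)/s)$. Both are
unitary, so $\|X_2\|\leq C_0\|R\|/s$.\stopproof

\Proofof{Theorem \ref{lower}} Let $B=A_N+E$ be diagonalizable, where
$\|E\|\leq\delta$. By (\ref{range}) we have $3\delta\leq h$, so Lemma \ref{fock}
implies that
\begin{equation}
\|(M-B)p\|\leq 2h\|p\|\qquad(p\in\cP).\label{MB}
\end{equation}

Put $\rho=h/16$. The disc $|z|\leq 1/4$ contains at least
$\pi(1/4-\rho)^2/\rho^2>3N$ points of the lattice $\rho(\Z+i\Z)$. Each eigenvalue of
$B$ is at a distance less than $\rho/2$ from at most one lattice point. We can
therefore choose distinct lattice points $z_1,\dots,z_{2N}$ in the disc whose
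distances from $\Spec(B)$ are at least $\rho/2$. We put
\[
F_i=(B-z_i)^{-1}e
\]
and number the points so that $\|F_1\|\leq\|F_2\|\leq\dots\leq\|F_{2N}\|$.

Consider any subset of these points, and vectors $x_i=t_iF_i$ with $t_i>0$. Then
$(M-z_i)x_i=(M-B)x_i+t_ie$. In the notation of Lemma \ref{sylv} it follows from
(\ref{MB}) that
\begin{equation}
\|R\|\leq 2h\|X\|+\|t\|,\label{R}
\end{equation}
where $\|t\|$ is the Euclidean norm of the vector $(t_i)$. We apply that lemma with
$s=4C_0h$ and move the term $\|X\|/2$ to the left-hand side. This gives
\begin{equation}
\|X\|\leq C_1\max_i\|x_i\|+\frac{\|t\|}{2h},\qquad C_1=384\,C_0.\label{X}
\end{equation}
We shall use this inequality twice.

\medskip
\noindent{\it The resolvent is large at half of the points.} On applying
$\ell_{z_i}$ to the equation $(A_N-z_i)F_i+EF_i=e$ and using Lemma \ref{left} we
obtain
\[
1=\ell_{z_i}(EF_i)-\beta_{N-1}z_i^N\langle F_i,e_0\rangle.
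\]
Since $|z_i|\leq 1/4$, this implies that
\[
1\leq\sum_{k=0}^{N-1}2^{-k}|\langle F_i,E^\ast e_{N-1-k}\rangle|
+2^{-N}|\langle F_i,e_0\rangle|.
\]
Let $X$ have the columns $F_1,\dots,F_N$. For any $y\in\cH$ the $l^2$ norm of the
sequence $\langle F_i,y\rangle$, $1\leq i\leq N$, is $\|X^\ast y\|$. Taking $l^2$
norms in the last inequality and using $2^{-N}\leq\delta$ we get
\[
N^{1/2}\leq(2\delta+2^{-N})\|X\|\leq 3\delta\|X\|.
\]
We compare this with (\ref{X}), in which all $t_i=1$, and obtain
\[
\frac{N^{1/2}}{3\delta}\leq C_1\|F_N\|+\frac{N^{1/2}}{2h}
\leq C_1\|F_N\|+\frac{N^{1/2}}{6\delta}.
\]
Hence
\begin{equation}
\|F_i\|\geq\frac{N^{1/2}}{6C_1\delta}\qquad(N\leq i\leq 2N).\label{large}
\end{equation}

\medskip
\noindent{\it Each eigenvector affects only the nearby points.} From now on $i$
ranges over $N+1,\dots,2N$ and $x_i=F_i/\|F_i\|$. By (\ref{large}) we have
$\|t\|\leq 6C_1\delta\leq 2C_1h$, so (\ref{X}) and (\ref{R}) give
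\[
\|X\|\leq 2C_1,\qquad\|R\|\leq 6C_1h.
\]
Let $\phi$ be a unit eigenvector of $B$ with eigenvalue $\lambda$. Since $M$ is a
multiplication operator, (\ref{MB}) yields
$\|(M-\lambda)^\ast\phi\|=\|(M-\lambda)\phi\|\leq 2h$. Now
\[
(z_i-\lambda)\langle x_i,\phi\rangle
=\langle x_i,(M-\lambda)^\ast\phi\rangle-\langle(M-z_i)x_i,\phi\rangle,
\]
and therefore
\[
\Big(\sum_i|z_i-\lambda|^2|\langle x_i,\phi\rangle|^2\Big)^{1/2}
\leq 2h\|X\|+\|R\|\leq 10\,C_1h.
\]
The $z_i$ are distinct lattice points at distances at least $\rho/2$ from $\lambda$,
so $\sum_i|z_i-\lambda|^{-4}$ is at most an absolute constant times $\rho^{-4}$. By
the Schwarz inequality
\begin{equation}
\sum_i\frac{|\langle x_i,\phi\rangle|}{|z_i-\lambda|}\leq\frac{C_2}{h}=C_2N^{1/2},
\label{local}
\end{equation}
where $C_2$ is an absolute constant.

\medskip
\noindent{\it Completion of the proof.} We have
$F_i=\sum_j(\lambda_j-z_i)^{-1}P_je$, and each $P_je$ is either zero or an
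eigenvector of $B$ with eigenvalue $\lambda_j$. By (\ref{large}) and (\ref{local})
\[
\frac{N^{3/2}}{6C_1\delta}\leq\sum_i\langle F_i,x_i\rangle
\leq\sum_j\sum_i\frac{|\langle P_je,x_i\rangle|}{|\lambda_j-z_i|}
\leq C_2N^{1/2}\sum_j\|P_je\|.
\]
This proves (\ref{sumP}) with $c=(6C_1C_2)^{-1}$. The sum has at most $N$ terms, so
$k_4(B)\geq c/\delta$ and
\[
\sum_j\|P_je\|^2\geq\frac{c^2N}{\delta^2}.
\]
The left-hand side is the average of $\|\sum_j\pm P_je\|^2$ over all choices of the
signs. There is therefore a function $f:\Spec(B)\to\{1,-1\}$ such that
$\|f(B)e\|\geq cN^{1/2}/\delta$, and this is the stated bound on
$k_2(B)$.\stopproof

\section{Approximate Diagonalization}

Davies \cite{D2} measured the accuracy with which $A$ can be diagonalized at a
working precision $\varepsilon$ by
\[
\sigma(A,\varepsilon)=\inf\{k_1(B)\,\varepsilon+\|B-A\|:B\mbox{ diagonalizable}\}.
\]
Let $d_N$ be the least constant such that $\sigma(A,\varepsilon)\leq
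d_N\varepsilon^{1/2}$ for all $N\times N$ matrices with $\|A\|\leq 1$ and all
$0<\varepsilon<1$. Let $c_N$ be the least constant such that for all $0<\delta<1$
every such matrix is within a distance $\delta$ of a matrix $B$ with
$k_1(B)\leq c_N/\delta$. The upper bound given in \cite{BKMS} for each of these
constants is $8N^{3/2}$.

\begin{theorem}\label{const}
There exists an absolute constant $c>0$ such that for all $N$
\[
cN^{1/2}\leq c_N\leq 4N^{1/2},\qquad cN^{1/4}\leq d_N\leq 4N^{1/4}.
\]
Moreover $\sigma(A_N,\varepsilon)\geq c\,\varepsilon^{1/3}$ if $N\geq 3$ and
$\varepsilon=N^{-3/2}/9$. Hence no bound of the form
$\sigma(A,\varepsilon)\leq C\varepsilon^a$ with $a>1/3$ holds uniformly in the
dimension.
\end{theorem}

\Proof The upper bound on $c_N$ is part of Theorem \ref{upper}. Given $\varepsilon$,
put $\delta=2N^{1/4}\varepsilon^{1/2}$. If $\delta<1$ then the same theorem gives
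$\sigma(A,\varepsilon)\leq 4N^{1/2}\varepsilon/\delta+\delta=2\delta$. If
$\delta\geq 1$ then the choice $B=0$ gives
$\sigma(A,\varepsilon)\leq\varepsilon+1\leq 2\delta$. Thus $d_N\leq 4N^{1/4}$.

Since $k_1\geq 1$ we always have $c_N\geq 1$ and $d_N\geq 1$, so in proving the lower
bounds we may assume that $N\geq 3$. Let $c$ be the constant of Theorem \ref{lower}
and put $\delta=N^{-1/2}/3$. That theorem shows at once that $c_N\geq cN^{1/2}$. If
$\varepsilon=N^{-3/2}/9$ then
\[
\delta=N^{1/4}\varepsilon^{1/2}=(\varepsilon/3)^{1/3}.
\]
Every diagonalizable $B$ satisfies either $\|B-A_N\|>\delta$ or
$k_1(B)\,\varepsilon\geq cN^{1/2}\varepsilon/\delta=c\delta$. Hence
$\sigma(A_N,\varepsilon)\geq\min(1,c)\,\delta$. The remaining statements follow after
decreasing $c$.\stopproof

When $\delta<2^{-N}$ the pseudospectrum of every matrix is small, and a better
choice of $\Omega$ improves Theorem \ref{upper}.

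\begin{theorem}\label{fixed}
Let $A$ be an $N\times N$ matrix with $\|A\|\leq 1$ and let $0<\delta<1$. There
exists a diagonalizable matrix $B$ such that $\|B-A\|\leq\delta$ and
\[
k_1(B)\leq 6N^{1/2}\delta^{-1+1/N},\qquad k_4(B)\leq 6\,\delta^{-1+1/N}.
\]
\end{theorem}

\Proof If $z\in\Spec_\delta(A)$ then the least singular value of $A-z$ is at most
$\delta$, and the others are less than $3$. Hence $\Spec_\delta(A)$ is contained in
the bounded open set
\[
\Omega=\{z:|\det(A-z)|<3^N\delta\}.
\]
A theorem of P\'olya states that if $p$ is a monic polynomial of degree $N$ then the
set $\{z:|p(z)|\leq t^N\}$ has area at most $\pi t^2$; see \cite[Chapter 5]{Ran}.
Therefore $|\Omega|\leq 9\pi\delta^{2/N}$ and $L\leq 6\,\delta^{-1+1/N}$. We now
apply Lemma \ref{var}, Theorem \ref{bessel} and Lemma \ref{dual}.\stopproof

\begin{note}
It is proved in \cite[Section 4]{BKMS} that if $J$ is the nilpotent Jordan block of
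size $N$ then $k_1(B)\geq a_N\delta^{-1+1/N}$ whenever $\|B-J\|\leq\delta$ and
$\delta$ is small enough, where $a_N>0$ depends only on $N$. The power of $\delta$ in
Theorem \ref{fixed} is therefore exact in every dimension. Equivalently, for fixed
$N$ the largest value of $\sigma(A,\varepsilon)$ over $\|A\|\leq 1$ has the exact order
$\varepsilon^{N/(2N-1)}$ as $\varepsilon\to 0$.
\end{note}

\section{Conclusions}

The four measures of non-normality compared in \cite{D1} fall into two classes once a
perturbation of size $\delta$ is allowed. The spectral projections and the resolvent
can be controlled with a constant of order $1/\delta$ in every dimension. The
functional calculus and the eigenvector basis require an additional factor $N^{1/2}$
in the worst case, provided $\log_2(1/\delta)\leq N\leq\delta^{-2}$. The exponential
instability observed in \cite{D1} can thus always be removed by a small change of the
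matrix. This does not make the original eigenvalues computable, since those of the
perturbed matrix may be quite different.

We have not determined $K_1(N,\delta)$ when $N$ is much larger than $\delta^{-2}$.
Davidson, Herrero and Salinas \cite{DHS} asked whether it is bounded as $N\to\infty$
for each fixed $\delta$; see \cite[Section 5]{BKMS}. That question is not treated
here, but Corollary \ref{table} shows that such a bound cannot be of smaller order
than $\delta^{-2}$. We conjecture that this is the true order. Note \ref{smooth}
gives some support to the conjecture, since it yields a bound of order $\delta^{-2}$
for bounded functions which vary on the scale $\delta$. Finally, our perturbation is
defined by a non-convex maximization, and we have given no efficient method of
computing it.

\end{document}
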